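\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\da}{\downarrow}
\newcommand{\ua}{\uparrow}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{E}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of optimal continuous dependence]{A short proof of the optimal continuous dependence estimates for fractional degenerate parabolic equations}
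\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibaud, Cifani and Jakobsen found the optimal $L^1$-dependence of the
entropy solutions of
$\partial_t u+\Div f(u)+(-\triangle)^{\alpha/2}\varphi(u)=0$ on the
nonlinearities, and showed that the dependence on $\alpha\in(0,2)$ is locally
Lipschitz. We give a short proof of both results, under the original
assumptions and with constants in the first one that have finite limits as
$\alpha\da0$ and $\alpha\ua2$. On each level set of the solutions, we rank the
jumps of the two diffusions by length and pair those of equal rank. This
gives one estimate for all orders and all degenerate diffusions, from which
the two results follow by evaluating integrals in one variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the stability, with respect to its data, of the Cauchy
problem
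\begin{equation}\label{eq-u}
\begin{cases}
\partial_t u+\Div f(u)+(-\triangle)^{\frac{\alpha}{2}}\varphi(u)=0
  &\text{in } Q_T:=\R^d\times(0,T),\\
u(\cdot,0)=u_0 &\text{in } \R^d,
\end{cases}
\end{equation}
where $T>0$, $\alpha\in(0,2)$, and $(-\triangle)^{\frac\alpha2}$ is the
Fourier multiplier with symbol $|2\pi\,\cdot|^\alpha$. The standing
hypotheses are
\begin{align}
&u_0\in L^\infty\cap L^1\cap BV(\R^d),\label{h-u0}\\
&f\in W^{1,\infty}_{\rm loc}(\R;\R^d),\quad f(0)=0,\label{h-f}\\
&\varphi\in W^{1,\infty}_{\rm loc}(\R),\quad \varphi'\geq0,\quad
\varphi(0)=0.\label{h-phi}
\end{align}
Since $\varphi'$ may vanish on intervals, shocks can occur for any $\alpha$,
and one works with entropy solutions. Kruzhkov's theory \cite{Kru70} was
carried over to linear fractional diffusion by Alibaud \cite{Ali07}, and to
the full problem \eqref{eq-u} by Cifani and Jakobsen \cite{CiJa11}.

Quantitative stability for such equations is usually proved by the method of
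Kuznetsov \cite{Kuz76}. In the local case $\alpha=2$, Cockburn and
Gripenberg \cite{CoGr99} showed that replacing $\varphi$ by $\psi$ causes an
$L^1$-error of order $\|\sqrt{\varphi'}-\sqrt{\psi'}\|_\infty$; see also
\cite{ChKa06}. General L\'evy diffusions were treated in
\cite{KaUl11,AlCiJa12}. For \eqref{eq-u}, Alibaud, Cifani and Jakobsen
\cite{AlCiJa14} proved that the error is, roughly speaking, of order
\[
\begin{cases}
\|(\varphi')^{\frac1\alpha}-(\psi')^{\frac1\alpha}\|_\infty, & \alpha>1,\\
\|\varphi'\ln\varphi'-\psi'\ln\psi'\|_\infty, & \alpha=1,\\
\|\varphi'-\psi'\|_\infty, & \alpha<1,
\end{cases}
\]
and that these moduli are optimal. They also established the local Lipschitz
dependence on $\alpha$. Later contributions include estimates for unbounded
data when $\alpha<1$ and the diffusion is linear \cite{WeDuLv18}, a kinetic
theory \cite{AlAnOu20}, and estimates for stochastic equations
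\cite{BhKoVa21,Cha21}. We know of no other proof of the two estimates of
\cite{AlCiJa14} in their full range.

The proof in \cite{AlCiJa14} has several layers. For $\alpha<1$ it invokes
the general estimates of \cite{AlCiJa12}. For $\alpha\geq1$ it starts from a
Kuznetsov lemma of the same paper, reduces to equal initial data and
nondegenerate diffusions, and treats linear diffusions by cutting the jumps
into several zones. Nonlinear diffusions are then brought back to linear ones
by a regularization in the kinetic variable. The dependence on $\alpha$ needs
a second argument of this kind, with a different change of variables.

Our proof needs none of these reductions. We double the variables once,
freeze the two times, and look at one level $\xi$ of the solutions. A jump of
length $\zeta$ of the first level set changes the doubled $L^1$-distance at a
rate $\Phi(\zeta)$, and a jump of length $\zeta'$ of the second one at a rate
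$-\Psi(\zeta')$. All that we use about these two functions is that
\begin{equation}\label{two-bounds}
\Phi(\zeta)-\Psi(\zeta')\leq\kappa_1\,(\zeta-\zeta')^2
\qquad\text{and}\qquad
|\Phi(\zeta)|\leq\kappa_2\,(\zeta\wedge\ell),
\end{equation}
where $\ell=\|u_0\|_{L^1}/|u_0|_{BV}$, and where the coarea formula controls
the $\xi$-integrals of $\kappa_1$ and $\kappa_2$. As the first inequality
holds for \emph{all} pairs $(\zeta,\zeta')$, we may match the jumps of the
two equations as we like, and differently at each level. We match them in
decreasing order of length. This rule is the same whether $\varphi$ or
$\alpha$ is perturbed, and it still makes sense where $\varphi'$ or $\psi'$
vanishes. The only outside results we need are the well-posedness theorem of
\cite{CiJa11} and standard facts on $BV$ functions.

Several ingredients are borrowed. Freezing $\varphi'(\xi)$, rescaling the
short jumps and comparing the long ones directly are ideas of
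\cite{AlCiJa14}, and our matching contains both changes of variables of that
paper, up to normalization. The level set function is the kinetic function of
\cite{LiPeTa94}. Guillen, Mou and \'Swi\k{e}ch \cite{GuMoSw19} read
inequalities like the first one in \eqref{two-bounds} as transport
constraints, in the setting of viscosity solutions; they too measure short
jumps by a transport cost and long jumps in total variation. Comparing L\'evy
measures through their inverse tails is a known device in probability, see
\cite{GaHoKo15}. What we add is the reduction of the entropy problem to
\eqref{two-bounds}, and the resulting single estimate,
Theorem~\ref{th-general}.

Section~\ref{sec-prelim} collects the background and Section~\ref{sec-main}
the statements. The general estimate is proved in
Section~\ref{sec-general}. Sections~\ref{sec-nonlin} and~\ref{sec-order}
deduce from it the dependence on the nonlinearities and on $\alpha$.

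\subsection*{Notation}
We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and
$\ln^+a=0\vee\ln a$, and we agree that $\sgn0=0$ and $0\ln0=0$. Vectors carry
the Euclidean norm and matrices the operator norm; $|w|_{BV}$ is the total
variation of $\nabla w$. The area of the unit sphere of $\R^d$ is $S_d$.

\section{Preliminaries}\label{sec-prelim}

The L\'evy measure of the fractional Laplacian is
\[
\dif\mu_\alpha(z)=\frac{\alpha K_\alpha}{S_d}\,\frac{\dif z}{|z|^{d+\alpha}},
\qquad
K_\alpha:=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}{2})}
{\Gamma(\frac d2)\,\Gamma(1-\frac\alpha2)}.
\]
The coefficient $K_\alpha$ is positive and smooth on $(0,2)$, and
\begin{equation}\label{K-limits}
\lim_{\alpha\da0}K_\alpha=1,\qquad
\lim_{\alpha\ua2}\frac{K_\alpha}{2-\alpha}=d.
\end{equation}
Under $\mu_\alpha$, the direction of $z$ is uniform and its length has the
density
\[
m_\alpha(\zeta):=\alpha K_\alpha\,\zeta^{-1-\alpha},\qquad\zeta>0.
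\]
For $r>0$ we split
$-(-\triangle)^{\frac\alpha2}=\Levy^\alpha_r+\Levy^{\alpha,r}$, with
\begin{align*}
\Levy^\alpha_r[\phi](x)&:=\int_{|z|<r}
\big(\phi(x+z)-\phi(x)-\nabla\phi(x)\cdot z\big)\,\dif\mu_\alpha(z),\\
\Levy^{\alpha,r}[\phi](x)&:=\int_{|z|>r}
\big(\phi(x+z)-\phi(x)\big)\,\dif\mu_\alpha(z).
\end{align*}
Taylor's formula gives, for $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{small}
\|\Levy^\alpha_r[\phi]\|_{L^1}\leq\|\nabla^2\phi\|_{L^1}\,\delta_\alpha(r),
\qquad
\delta_\alpha(r):=\int_0^r\zeta^2\,m_\alpha(\zeta)\,\dif\zeta
\underset{r\da0}{\longrightarrow}0.
\end{equation}
Let $q_f(u,k):=\sgn(u-k)\,(f(u)-f(k))$.

\begin{definition}[Entropy solutions]
A function $u\in L^\infty(Q_T)\cap L^\infty(0,T;L^1)$ is an entropy solution
of \eqref{eq-u} if, whenever $k\in\R$, $r>0$ and
$0\leq\phi\in C_c^\infty(\R^d\times[0,T))$,
\begin{equation}\label{entropy}
\begin{split}
\int_{Q_T}\Big(&|u-k|\,\partial_t\phi+q_f(u,k)\cdot\nabla\phi
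+|\varphi(u)-\varphi(k)|\,\Levy^\alpha_r[\phi]\\
&+\sgn(u-k)\,\Levy^{\alpha,r}[\varphi(u)]\,\phi\Big)\,\dif x\,\dif t
+\int_{\R^d}|u_0-k|\,\phi(\cdot,0)\,\dif x\geq0.
\end{split}
\end{equation}
\end{definition}

\begin{theorem}[Well-posedness, \cite{CiJa11}]
Under \eqref{h-f}--\eqref{h-phi}, Problem \eqref{eq-u} has exactly one
entropy solution for each $u_0\in L^\infty\cap L^1(\R^d)$. It belongs to
$C([0,T];L^1)$, takes the value $u_0$ at $t=0$, and satisfies for every
$t\in[0,T]$
\begin{equation}\label{apriori}
\begin{gathered}
\essinf u_0\leq u(\cdot,t)\leq\esssup u_0,\\
\|u(\cdot,t)\|_{L^1}\leq\|u_0\|_{L^1},\qquad
|u(\cdot,t)|_{BV}\leq|u_0|_{BV}.
\end{gathered}
\end{equation}
\end{theorem}

We finish with level sets. Let $\chi_\xi(k):=\one_{k>\xi}-\one_{0>\xi}$. For
$k,k'\in\R$ and any locally Lipschitz function $\eta$,
\begin{gather}
\eta(k)-\eta(0)=\int_\R\eta'(\xi)\,\chi_\xi(k)\,\dif\xi,\label{layer}\\
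\sgn(k-k')\,\big(\chi_\xi(k)-\chi_\xi(k')\big)=|\chi_\xi(k)-\chi_\xi(k')|.
\label{sign}
\end{gather}
For $w\in L^1\cap BV(\R^d)$ we have
$\|w(\cdot+z)-w\|_{L^1}\leq|z|\,|w|_{BV}$ and
\begin{equation}\label{coarea}
\int_\R\|\chi_\xi(w)\|_{L^1}\,\dif\xi=\|w\|_{L^1},\qquad
\int_\R|\chi_\xi(w)|_{BV}\,\dif\xi=|w|_{BV}.
\end{equation}
The last identity is the coarea formula; see \cite[Chapter 3]{AmFuPa00}.

\section{The main results}\label{sec-main}

Let $u$ be the entropy solution of \eqref{eq-u} and $v$ that of
\begin{equation}\label{eq-v}
\partial_t v+\Div g(v)+(-\triangle)^{\frac\beta2}\psi(v)=0,\qquad
v(\cdot,0)=v_0,
\end{equation}
where
\begin{equation}\label{hyp}
\begin{cases}
\alpha,\beta\in(0,2),\quad u_0\text{ satisfies \eqref{h-u0}},\quad
v_0\in L^\infty\cap L^1(\R^d),\\
f,g\text{ satisfy \eqref{h-f}},\quad
\varphi,\psi\text{ satisfy \eqref{h-phi}}.
\end{cases}
\end{equation}
The norm $\|\cdot\|_\infty$ is always the essential supremum over
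$I(u_0):=(\essinf u_0,\esssup u_0)$. If $|u_0|_{BV}=0$, then $u=0$ and the
estimates below reduce to the $L^1$-bound \eqref{apriori} for $v$. We
therefore assume that $|u_0|_{BV}>0$, and set
\[
\ell:=\frac{\|u_0\|_{L^1}}{|u_0|_{BV}},\qquad
\Ent_i(u_0):=|u_0|_{BV}\,\big(1+(\ln\ell)^i\big)\,\one_{\ell>1}
\quad(i=1,2).
\]
The next two statements are the two main estimates of \cite{AlCiJa14}.

\begin{theorem}[Dependence on the nonlinearities]\label{th-nonlin}
Assume \eqref{hyp} and $\alpha=\beta$. Then
\[
\|u-v\|_{C([0,T];L^1)}\leq\|u_0-v_0\|_{L^1}
+T\,|u_0|_{BV}\,\|f'-g'\|_\infty+C\,\E,
\]
where
\[
\E=\begin{cases}
T^{\frac1\alpha}\,|u_0|_{BV}\,
\|(\varphi')^{\frac1\alpha}-(\psi')^{\frac1\alpha}\|_\infty,
&\alpha\in(1,2),\\[1.5ex]
T\,\big(\Ent_1(u_0)+(1+|\ln T|)\,|u_0|_{BV}\big)\,\|\varphi'-\psi'\|_\infty\\
\qquad+\,T\,|u_0|_{BV}\,\|\varphi'\ln\varphi'-\psi'\ln\psi'\|_\infty,
&\alpha=1,\\[1.5ex]
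T\,\|u_0\|_{L^1}^{1-\alpha}\,|u_0|_{BV}^\alpha\,\|\varphi'-\psi'\|_\infty,
&\alpha\in(0,1).
\end{cases}
\]
The constant $C=C(d,\alpha)$ has finite limits as $\alpha\da0$ and as
$\alpha\ua2$.
\end{theorem}

Write $u^\alpha$ for the solution of \eqref{eq-u} when $\alpha$ varies, and
let
\[
\Lip_\alpha(u;\lambda):=\limsup_{\alpha,\beta\to\lambda}
\frac{\|u^\alpha-u^\beta\|_{C([0,T];L^1)}}{|\alpha-\beta|}.
\]

\begin{theorem}[Dependence on the order]\label{th-order}
Assume \eqref{h-u0}--\eqref{h-phi}, and let $\lambda\in(0,2)$ and
$M:=T\,\|\varphi'\|_\infty$. Then, with $C=C(d,\lambda)$,
\[
\Lip_\alpha(u;\lambda)\leq C\begin{cases}
M^{\frac1\lambda}\,(1+|\ln M|)\,|u_0|_{BV},&\lambda\in(1,2),\\[1ex]
M\Ent_2(u_0)+M\,(1+\ln^2M)\,|u_0|_{BV},&\lambda=1,\\[1ex]
M\,\|u_0\|_{L^1}^{1-\lambda}\,|u_0|_{BV}^\lambda\,(1+|\ln\ell|),
&\lambda\in(0,1).
\end{cases}
\]
Hence $\alpha\mapsto u^\alpha$ is locally Lipschitz from $(0,2)$ to
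$C([0,T];L^1)$.
\end{theorem}

Both results come from one estimate, which involves a measure of the
discrepancy between $a\,\mu_\alpha$ and $b\,\mu_\beta$ for $a,b\geq0$. For
$\tau>0$, let
\[
X(\tau):=\Big(\frac{aK_\alpha}{\tau}\Big)^{\frac1\alpha},\qquad
Y(\tau):=\Big(\frac{bK_\beta}{\tau}\Big)^{\frac1\beta}.
\]
If $a>0$, the jumps longer than $X(\tau)$ have mass $\tau$ under
$a\,\mu_\alpha$; thus $X(\tau)$ is the length of the jump ``of rank $\tau$.''
Given $N>0$, we put $R:=X(N)\vee Y(N)$ and
\[
A_N:=\|X-Y\|_{L^2(N,\infty)},\qquad
B_N:=\int_R^\infty(\zeta\wedge\ell)\,|a\,m_\alpha-b\,m_\beta|(\zeta)\,
\dif\zeta.
\]
Then $A_N$ compares the short jumps and $B_N$ the long ones. We define
\[
\omega(a,\alpha;b,\beta):=\inf_{N>0}\big(\sqrt d\,A_N+B_N\big).
\]

\begin{theorem}[General estimate]\label{th-general}
Assume \eqref{hyp}, and let $\Omega\geq0$ be such that
\[
\omega\big(T\varphi'(\xi),\alpha;T\psi'(\xi),\beta\big)\leq\Omega
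\qquad\text{for a.e.\ }\xi\in I(u_0).
\]
Then
\[
\|u-v\|_{C([0,T];L^1)}\leq\|u_0-v_0\|_{L^1}
+T\,|u_0|_{BV}\,\|f'-g'\|_\infty+9\,|u_0|_{BV}\,\Omega.
\]
\end{theorem}

\begin{remark}
In \cite{AlCiJa14}, Theorem~\ref{th-nonlin} is rescaled to give a modulus of
continuity in time, and is extended to $\alpha=0$ and $\alpha=2$ by
identifying the limits of $u^\alpha$. These deductions use only the estimate
and the limits of its constant, so they apply unchanged. We do not revisit
them, nor the examples that show optimality.
\end{remark}

\section{Proof of the general estimate}\label{sec-general}

\subsection{A lemma in one variable}

\begin{lemma}\label{lem-match}
Let $\Phi,\Psi:[0,\infty)\to\R$ be bounded Borel functions that vanish at $0$
and satisfy \eqref{two-bounds} for all $\zeta,\zeta'\geq0$, with
$\kappa_1,\kappa_2\geq0$. Then for all $a,b\geq0$ and $r,N>0$,
\[
\int_r^\infty\big(a\,\Phi\,m_\alpha-b\,\Psi\,m_\beta\big)\,\dif\zeta
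\leq\kappa_1\Big(A_N+\sqrt{a\,\delta_\alpha(r)}
+\sqrt{b\,\delta_\beta(r)}\Big)^2+2\,\kappa_2\,B_N.
\]
\end{lemma}

\begin{proof}
For $\zeta>0$, the set $\{X>\zeta\}$ has measure $aK_\alpha\zeta^{-\alpha}$.
So the image of $\dif\tau$ under $X$ coincides with $a\,m_\alpha\,\dif\zeta$
on $(0,\infty)$, also when $a=0$. The same holds for $Y$ and $b\,m_\beta$.
With $X_r:=X\,\one_{X>r}$ and $Y_r:=Y\,\one_{Y>r}$, the left-hand side is
therefore
\[
\int_0^\infty\big(\Phi(X_r)-\Psi(Y_r)\big)\,\dif\tau .
\]

The integral over $(N,\infty)$ is at most
$\kappa_1\|X_r-Y_r\|^2_{L^2(N,\infty)}$ by \eqref{two-bounds}. This gives the
first term, because $\|X-X_r\|_{L^2}^2=a\,\delta_\alpha(r)$ and
$\|Y-Y_r\|_{L^2}^2=b\,\delta_\beta(r)$.

On $(0,N)$ we use $\Phi\leq\Psi$, which is \eqref{two-bounds} with
$\zeta=\zeta'$. Let $\sigma$ be the image of $\dif\tau|_{(0,N)}$ under $X$
minus its image under $Y$, a signed measure on $[0,\infty)$. Then
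\[
\int_0^N\big(\Phi(X_r)-\Psi(Y_r)\big)\,\dif\tau
\leq\int_{(r,\infty)}\Phi\,\dif\sigma
\leq\kappa_2\int(\zeta\wedge\ell)\,\dif|\sigma|.
\]
On $(R,\infty)$ we have $\sigma=(a\,m_\alpha-b\,m_\beta)\,\dif\zeta$, so this
interval contributes $B_N$ to the last integral. If $R=0$ we are done.
Otherwise one of $X,Y$ exceeds $R$ on all of $(0,N)$, so $\sigma$ has
constant sign on $[0,R]$. Its total mass being zero,
$|\sigma|([0,R])\leq|\sigma|((R,\infty))$. Since $\zeta\wedge\ell$ is
nondecreasing, $[0,R]$ contributes at most $B_N$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{th-general}}

Increasing $\Omega$ by an arbitrarily small amount, we may assume that
$\Omega>0$ and that the inequality in the hypothesis is strict. Fix an even
function $\rho\in C_c^\infty(\R^d)$ with
\[
\rho\geq0,\qquad\int\rho=1,\qquad\rho(x)=0\text{ for }|x|\geq\Omega,\qquad
\|\nabla\rho\|_{L^1}\leq\frac{2d}{\Omega};
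\]
a mollification of the normalized indicator of $\{|x|<\Omega/2\}$ will do.
Below, $o(1)$ denotes quantities that tend to $0$ as $r\da0$, uniformly in
the variables $t$, $s$ and $\xi$.

\medskip
\noindent{\bf 1.} {\it Doubling the variables.}
Write $u=u(x,t)$ and $v=v(y,s)$. The function
\[
\Lambda(t,s):=\iint|u-v|\,\rho(x-y)\,\dif x\,\dif y
\]
is continuous on $[0,T]^2$. Let $0\leq\Theta\in C_c^\infty((0,T)^2)$ and take
the test function $\Theta(t,s)\,\rho(x-y)$. We write \eqref{entropy} for $u$
with $k=v(y,s)$ and integrate in $(y,s)$, do the same for $v$ with
$k=u(x,t)$, and add. The result is
\begin{equation}\label{doubled}
(\partial_t+\partial_s)\Lambda\leq\E_1+\E_2+\E_3
\qquad\text{in }\mathcal D'((0,T)^2),
\end{equation}
where, with $S(x,y):=\sgn(u-v)\,\rho(x-y)$,
\begin{align*}
\E_1&:=\iint(q_f-q_g)(u,v)\cdot\nabla\rho(x-y)\,\dif x\,\dif y,\\
\E_2&:=\iint\Big(|\varphi(u)-\varphi(v)|\,\Levy^\alpha_r[\rho](x-y)
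+|\psi(u)-\psi(v)|\,\Levy^\beta_r[\rho](x-y)\Big)\,\dif x\,\dif y,\\
\E_3&:=\iint S(x,y)\,\Big(\Levy^{\alpha,r}[\varphi(u)](x)
-\Levy^{\beta,r}[\psi(v)](y)\Big)\,\dif x\,\dif y.
\end{align*}
All integrals converge absolutely, since $u$ and $v$ are bounded in
$L^\infty\cap L^1$ and the nonlinearities are Lipschitz on bounded sets and
vanish at $0$. For the same reason, \eqref{small} gives $\E_2=o(1)$. We now
fix $(t,s)$ and bound $\E_1$ and $\E_3$ by constants.

\medskip
\noindent{\bf 2.} {\it Level sets.}
For $\xi\in\R$, let
\[
U(x):=\chi_\xi(u(x,t)),\quad V(y):=\chi_\xi(v(y,s)),\quad
P:=|U|_{BV},\quad L:=\|U\|_{L^1};
\]
the dependence on $\xi$ is left implicit. For a.e.\ $\xi$, we have
$U,V\in L^1$ and $P<\infty$. By \eqref{apriori} and \eqref{coarea},
\begin{equation}\label{levels}
\int_\R P\,\dif\xi\leq|u_0|_{BV},\qquad
\int_\R\frac L\ell\,\dif\xi\leq|u_0|_{BV},\qquad
U=0\ \text{ for a.e.\ }\xi\notin I(u_0).
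\end{equation}
The last claim uses that $\essinf u_0\leq0\leq\esssup u_0$, as $u_0$ is
integrable. Consider
\[
F(h):=\iint|U(x+h)-V(y)|\,\rho(x-y)\,\dif x\,\dif y,\qquad h\in\R^d.
\]
This is the convolution of $\rho$ with $h\mapsto\|U(\cdot+h)-V\|_{L^1}$, a
function with Lipschitz constant at most $P$. Hence $F$ is smooth, and
\begin{equation}\label{F-bounds}
|\nabla F|\leq P,\qquad
|\nabla^2F|\leq P\,\|\nabla\rho\|_{L^1}\leq\frac{2d\,P}{\Omega}.
\end{equation}

\medskip
\noindent{\bf 3.} {\it Estimate of $\E_1$.}
By \eqref{layer} and \eqref{sign},
$q_f(u,v)=\int f'(\xi)\,|U(x)-V(y)|\,\dif\xi$, and likewise for $g$. Since
$\nabla F(0)=-\iint|U(x)-V(y)|\,\nabla\rho(x-y)\,\dif x\,\dif y$, we get from
\eqref{levels} and \eqref{F-bounds} that
\[
\E_1=-\int_\R(f'-g')(\xi)\cdot\nabla F(0)\,\dif\xi
\leq|u_0|_{BV}\,\|f'-g'\|_\infty.
\]

\medskip
\noindent{\bf 4.} {\it Estimate of $\E_3$.}
For $z\in\R^d$, let
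\begin{align*}
D_U(z)&:=\iint S(x,y)\,\big(U(x+z)-U(x)\big)\,\dif x\,\dif y,\\
D_V(z)&:=\iint S(x,y)\,\big(V(y+z)-V(y)\big)\,\dif x\,\dif y.
\end{align*}
Let $\Phi(\zeta)$ and $\Psi(\zeta)$ be the means of $D_U(\zeta e)$ and
$D_V(\zeta e)$ over all unit vectors $e$. These functions are continuous,
vanish at $0$, and are bounded by $2\|U\|_{L^1}$ and $2\|V\|_{L^1}$. By
\eqref{layer}, Fubini's theorem and polar coordinates,
\begin{equation}\label{E3}
T\,\E_3=\int_\R\bigg\{\int_r^\infty\big(T\varphi'(\xi)\,\Phi\,m_\alpha
-T\psi'(\xi)\,\Psi\,m_\beta\big)\,\dif\zeta\bigg\}\,\dif\xi.
\end{equation}

Let us check \eqref{two-bounds}. By \eqref{sign},
$\iint S(x,y)\,(U(x)-V(y))\,\dif x\,\dif y=F(0)$. As
$|S(x,y)|\leq\rho(x-y)$, it follows that for all $z,z'\in\R^d$,
\begin{align*}
D_U(z)-D_V(z')
&=\iint S(x,y)\,\big(U(x+z)-V(y+z')\big)\,\dif x\,\dif y-F(0)\\
&\leq F(z-z')-F(0).
\end{align*}
Take $z=\zeta e$ and $z'=\zeta'e$, expand $F$ at $0$, and average over $e$.
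The linear term disappears, and \eqref{F-bounds} leaves
\[
\Phi(\zeta)-\Psi(\zeta')\leq\frac{d\,P}{\Omega}\,(\zeta-\zeta')^2.
\]
Moreover $|D_U(z)|\leq\|U(\cdot+z)-U\|_{L^1}\leq(P|z|)\wedge(2L)$, whence
\[
|\Phi(\zeta)|\leq\Big(P+\frac{2L}{\ell}\Big)\,(\zeta\wedge\ell).
\]

For a.e.\ $\xi\notin I(u_0)$, we have $P=L=0$, so $\Phi=0\leq\Psi$ and the
expression in braces in \eqref{E3} is nonpositive. For a.e.\ $\xi\in I(u_0)$,
we apply Lemma~\ref{lem-match} with $a=T\varphi'(\xi)$, $b=T\psi'(\xi)$ and
an $N$ such that $\sqrt d\,A_N+B_N\leq\Omega$. Since $a$ and $b$ are bounded
on $I(u_0)$, the expression in braces is at most
\[
\frac P\Omega\,\big(\Omega+o(1)\big)^2+2\,\Big(P+\frac{2L}\ell\Big)\,\Omega.
\]
This bound does not involve $N$, so the choice of $N$ need not be measurable
in $\xi$. Integrating with the help of \eqref{levels}, we find that
$T\,\E_3\leq7\,|u_0|_{BV}\,\Omega+o(1)$.

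\medskip
\noindent{\bf 5.} {\it Conclusion.}
Letting $r\da0$ in \eqref{doubled} gives
\[
(\partial_t+\partial_s)\Lambda\leq
H:=|u_0|_{BV}\,\Big(\|f'-g'\|_\infty+\frac{7\,\Omega}{T}\Big)
\qquad\text{in }\mathcal D'((0,T)^2).
\]
We mollify this inequality and integrate it along the diagonal. As $\Lambda$
is continuous on $[0,T]^2$, we obtain $\Lambda(t,t)\leq\Lambda(0,0)+TH$ for
every $t\in[0,T]$. Finally,
\[
\Lambda(t,t)=\int\|u(\cdot+h,t)-v(\cdot,t)\|_{L^1}\,\rho(h)\,\dif h
\]
differs from $\|u(\cdot,t)-v(\cdot,t)\|_{L^1}$ by at most
$|u_0|_{BV}\,\Omega$. Using this at times $t$ and $0$ proves the
theorem.\qed

\section{Continuous dependence on the nonlinearities}\label{sec-nonlin}

It only remains to estimate $\omega$. Since $X,Y\in L^2(1,\infty)$, we have
$A_N\to0$ as $N\to\infty$, so that
\begin{equation}\label{omega-long}
\omega(a,\alpha;b,\beta)\leq
\int_0^\infty(\zeta\wedge\ell)\,|a\,m_\alpha-b\,m_\beta|\,\dif\zeta.
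\end{equation}
We use this bound for orders below $1$, and the choice $N=1$ for the others.

\begin{proof}[Proof of Theorem~\ref{th-nonlin}]
Fix $\xi\in I(u_0)$. Let $p\leq q$ be the numbers $\varphi'(\xi)$ and
$\psi'(\xi)$ in increasing order, and let $a=Tp$, $b=Tq$ and $K=K_\alpha$. By
symmetry of $\omega$ and Theorem~\ref{th-general}, it suffices to show that
$\omega:=\omega(a,\alpha;b,\alpha)$ satisfies
$9\,|u_0|_{BV}\,\omega\leq C\,\E$. We may assume that $b>0$. For $N=1$ we
have $R=(Kb)^{\frac1\alpha}$ and
\[
A_1=\sqrt{\frac{\alpha}{2-\alpha}}\;K^{\frac1\alpha}\,
\big(b^{\frac1\alpha}-a^{\frac1\alpha}\big),\qquad
B_1=\alpha K\,(b-a)\int_R^\infty\frac{\zeta\wedge\ell}{\zeta^{1+\alpha}}\,
\dif\zeta.
\]

\medskip
\noindent{\bf 1.} {\it The case $\alpha>1$.}
We bound $\zeta\wedge\ell$ by $\zeta$ and use the concavity of
$a\mapsto a^{\frac1\alpha}$:
\[
B_1\leq\frac{\alpha}{\alpha-1}\,K^{\frac1\alpha}\,b^{\frac1\alpha-1}\,(b-a)
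\leq\frac{\alpha^2}{\alpha-1}\,K^{\frac1\alpha}\,
\big(b^{\frac1\alpha}-a^{\frac1\alpha}\big).
\]
The claim follows with
\[
C=9\,K^{\frac1\alpha}\bigg(\sqrt{\frac{d\,\alpha}{2-\alpha}}
+\frac{\alpha^2}{\alpha-1}\bigg),
\]
and $C\to9\sqrt2\,d$ as $\alpha\ua2$ by \eqref{K-limits}.

\medskip
\noindent{\bf 2.} {\it The case $\alpha=1$.}
The integral in $B_1$ is at most $1+\ln^+(\ell/R)$. Hence
\begin{align*}
\omega&\leq K\,(b-a)\,\Big(\sqrt d+1+\ln^+\frac{\ell}{Kb}\Big)\\
&\leq C(d)\,T\,(q-p)\,\Big(1+\ln^+\ell+|\ln T|+\ln^+\frac1q\Big).
\end{align*}
Now $|u_0|_{BV}\ln^+\ell\leq\Ent_1(u_0)$. The term $\ln^+\frac1q$ vanishes if
$q\geq1$, and otherwise
\[
(q-p)\ln\frac1q\leq\int_p^q\ln\frac1\eta\,\dif\eta
=(q-p)-(q\ln q-p\ln p).
\]
This proves the claim.

\medskip
\noindent{\bf 3.} {\it The case $\alpha<1$.}
By \eqref{omega-long},
\[
\omega\leq\alpha K\,(b-a)\int_0^\infty
\frac{\zeta\wedge\ell}{\zeta^{1+\alpha}}\,\dif\zeta
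=\frac{K}{1-\alpha}\,\ell^{1-\alpha}\,T\,(q-p).
\]
Since $|u_0|_{BV}\,\ell^{1-\alpha}
=\|u_0\|_{L^1}^{1-\alpha}\,|u_0|_{BV}^\alpha$, the claim holds with
$C=9K/(1-\alpha)$, and $C\to9$ as $\alpha\da0$.
\end{proof}

\section{Continuous dependence on the order}\label{sec-order}

\begin{proof}[Proof of Theorem~\ref{th-order}]
If $M=0$, Theorem~\ref{th-general} with $\Omega=0$ shows that $u^\alpha$ does
not depend on $\alpha$. So let $M>0$. In this proof, $C$ denotes constants
that depend only on $d$ and $\lambda$.

\medskip
\noindent{\bf 1.} {\it Reduction to one level.}
Replacing $(a,b,N)$ by $(\theta a,\theta b,\theta N)$, with $\theta\in(0,1]$,
leaves $R$ unchanged and multiplies $A_N$ by $\sqrt\theta$ and $B_N$ by
$\theta$. Thus $\omega(a,\alpha;a,\beta)$ is nondecreasing in $a\geq0$, and
Theorem~\ref{th-general} applies to $u^\alpha$ and $u^\beta$ with
$\Omega=\omega(M,\alpha;M,\beta)$. It gives
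\[
\Lip_\alpha(u;\lambda)\leq9\,|u_0|_{BV}\,J,\qquad
J:=\limsup_{\alpha,\beta\to\lambda}
\frac{\omega(M,\alpha;M,\beta)}{|\alpha-\beta|}.
\]

\medskip
\noindent{\bf 2.} {\it Differentiation in the order.}
Let $\alpha<\beta$ lie in a fixed compact neighborhood of $\lambda$ in
$(0,2)$. For $\gamma\in[\alpha,\beta]$, $\tau\geq1$ and $\zeta>0$,
\begin{align*}
\big|\partial_\gamma(MK_\gamma/\tau)^{\frac1\gamma}\big|
&\leq C\,M^{\frac1\gamma}\,(1+|\ln M|)\,\tau^{-\frac1\gamma}\,(1+\ln\tau),\\
|\partial_\gamma m_\gamma(\zeta)|&\leq C\,(1+|\ln\zeta|)\,\zeta^{-1-\gamma}.
\end{align*}
The functions $\tau^{-\frac1\gamma}(1+\ln\tau)$ are bounded in
$L^2(1,\infty)$, because $\gamma$ stays away from $2$. Integrating in
$\gamma$, we get, for $a=b=M$ and any $R\geq0$,
\begin{gather*}
A_1\leq C\,(1+|\ln M|)\int_\alpha^\beta M^{\frac1\gamma}\,\dif\gamma,\\
\int_R^\infty(\zeta\wedge\ell)\,|m_\alpha-m_\beta|\,\dif\zeta
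\leq C\int_\alpha^\beta W(R,\gamma)\,\dif\gamma,
\end{gather*}
where
\[
W(R,\gamma):=\int_R^\infty(\zeta\wedge\ell)\,(1+|\ln\zeta|)\,
\zeta^{-1-\gamma}\,\dif\zeta.
\]
The function $W$ is continuous on $(0,\infty)\times(0,2)$, and $W(0,\cdot)$
is finite and continuous on $(0,1)$. For $N=1$, the radius $R$ in $B_1$ tends
to $R_\lambda:=(MK_\lambda)^{\frac1\lambda}>0$ as $\alpha,\beta\to\lambda$.
Therefore
\begin{equation}\label{J-bound}
J\leq C\,M^{\frac1\lambda}\,(1+|\ln M|)+C\,M\,W(R_\lambda,\lambda).
\end{equation}
If $\lambda<1$, \eqref{omega-long} also gives $J\leq C\,M\,W(0,\lambda)$.

\medskip
\noindent{\bf 3.} {\it The case $\lambda>1$.}
Bound $\zeta\wedge\ell$ by $\zeta$ and substitute $\zeta=R_\lambda\zeta'$.
This yields
\[
M\,W(R_\lambda,\lambda)\leq C\,M\,R_\lambda^{1-\lambda}\,(1+|\ln R_\lambda|)
\leq C\,M^{\frac1\lambda}\,(1+|\ln M|),
\]
and \eqref{J-bound} is the desired estimate.

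\medskip
\noindent{\bf 4.} {\it The case $\lambda=1$.}
With $\ell_1:=\ell\vee1$,
\begin{align*}
W(R_1,1)&\leq\bigg|\int_{R_1}^{\ell_1}\frac{1+|\ln\zeta|}{\zeta}\,\dif\zeta
\bigg|+\ell_1\int_{\ell_1}^\infty\frac{1+\ln\zeta}{\zeta^2}\,\dif\zeta\\
&\leq C\,(1+\ln^2M+\ln^2\ell_1).
\end{align*}
We conclude by \eqref{J-bound}, since
$|u_0|_{BV}\ln^2\ell_1\leq\Ent_2(u_0)$.

\medskip
\noindent{\bf 5.} {\it The case $\lambda<1$.}
The substitution $\zeta=\ell\zeta'$ gives
$W(0,\lambda)\leq C\,\ell^{1-\lambda}(1+|\ln\ell|)$, and the estimate follows
from $J\leq C\,M\,W(0,\lambda)$.

\medskip
In all cases $\Lip_\alpha(u;\lambda)$ is finite, which means that
$\alpha\mapsto u^\alpha$ is Lipschitz on a neighborhood of $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali07}
N.~Alibaud,
Entropy formulation for fractal conservation laws,
\emph{J. Evol. Equ.} 7 (2007), 145--175.

\bibitem{AlAnOu20}
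N.~Alibaud, B.~Andreianov and A.~Ou\'edraogo,
Nonlocal dissipation measure and $L^1$ kinetic theory for fractional
conservation laws, arXiv:1910.09320.

\bibitem{AlCiJa12}
N.~Alibaud, S.~Cifani and E.~R.~Jakobsen,
Continuous dependence estimates for nonlinear fractional convection-diffusion
equations, \emph{SIAM J. Math. Anal.} 44 (2012), 603--632.

\bibitem{AlCiJa14}
N.~Alibaud, S.~Cifani and E.~R.~Jakobsen,
Optimal continuous dependence estimates for fractional degenerate parabolic
equations, \emph{Arch. Ration. Mech. Anal.} 213 (2014), 705--762;
arXiv:1307.1218.

\bibitem{AmFuPa00}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BhKoVa21}
N.~Bhauryal, U.~Koley and G.~Vallet,
A fractional degenerate parabolic-hyperbolic Cauchy problem with noise,
arXiv:2008.03141.

\bibitem{Cha21}
A.~Chaudhary,
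Stochastic degenerate fractional conservation laws, arXiv:2109.11889.

\bibitem{ChKa06}
G.-Q.~Chen and K.~H.~Karlsen,
$L^1$-framework for continuous dependence and error estimates for quasilinear
anisotropic degenerate parabolic equations,
\emph{Trans. Amer. Math. Soc.} 358 (2006), 937--963.

\bibitem{CiJa11}
S.~Cifani and E.~R.~Jakobsen,
Entropy solution theory for fractional degenerate convection-diffusion
equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011),
413--441.

\bibitem{CoGr99}
B.~Cockburn and G.~Gripenberg,
Continuous dependence on the nonlinearities of solutions of degenerate
parabolic equations, \emph{J. Differential Equations} 151 (1999), 231--251.

\bibitem{GaHoKo15}
J.~Gairing, M.~H\"ogele and T.~Kosenkova,
Transportation distances and noise sensitivity of multiplicative L\'evy SDE
with applications, arXiv:1511.07666.

\bibitem{GuMoSw19}
N.~Guillen, C.~Mou and A.~\'Swi\k{e}ch,
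Coupling L\'evy measures and comparison principles for viscosity solutions,
arXiv:1805.06955.

\bibitem{KaUl11}
K.~H.~Karlsen and S.~Ulusoy,
Stability of entropy solutions for L\'evy mixed hyperbolic-parabolic
equations, \emph{Electron. J. Differential Equations} 2011, No.~116, 1--23.

\bibitem{Kru70}
S.~N.~Kruzhkov,
First order quasilinear equations in several independent variables,
\emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Kuz76}
N.~N.~Kuznetsov,
Accuracy of some approximate methods for computing the weak solutions of a
first-order quasi-linear equation,
\emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

\bibitem{LiPeTa94}
P.-L.~Lions, B.~Perthame and E.~Tadmor,
A kinetic formulation of multidimensional scalar conservation laws and
related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

\bibitem{WeDuLv18}
J.~Wei, J.~Duan and G.~Lv,
Kinetic solutions for nonlocal scalar conservation laws, arXiv:1704.08784.

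\end{thebibliography}

\end{document}
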